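\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}

\newcommand{\G}{\Gamma}

\begin{document}

\title{Connective constants of vertex-transitive multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C30, 05C38, 05C70, 82B20}

\begin{abstract}
We show that an infinite connected vertex-transitive loopless multigraph
of valence $k$, whose smallest edge multiplicity is $m$, has connective
constant at least $\sqrt{m(k-m)}$. This bound is attained for all
admissible $k$ and $m$. In particular, the connective constant is at
least $\sqrt{k-1}$. This answers a question of Grimmett and Li, who
proved the latter inequality for simple graphs and for valence at most
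$4$. The proof is organised by the small edge cuts and the multiplicities of the
edges at a vertex. We also give a sharp lower bound on the number of
self-avoiding walks in terms of edge cuts, which needs no symmetry.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the number of paths in an infinite
vertex-transitive graph that may have parallel edges. Let $\sigma_n(v)$
be the number of paths (or {\em self-avoiding walks}) of length $n$ that
start at a vertex $v$ of a multigraph $\G$. Paths that differ only in the
choice of a parallel edge are counted separately. If $\G$ is
vertex-transitive, then the limit
\[
 \mu(\G)=\lim_{n\to\infty}\sigma_n(v)^{1/n}
\]
exists by submultiplicativity~\cite{h57}, and it is called the
{\em connective constant} of $\G$.

For valence $k$, the upper bound $\mu(\G)\le k-1$ is immediate. Lower
bounds are harder, because a path can trap itself. Grimmett and
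Li~\cite{gl15} proved that $\mu(\G)\ge\sqrt{k-1}$ for an infinite
connected vertex-transitive loopless multigraph, provided that $\G$ is
simple or $k\le4$. The bound was later improved for non-amenable simple
graphs~\cite{gl17} and for several families of simple cubic
graphs~\cite{gl20,g26}. The value $\sqrt{k-1}$ is attained by the
{\em bridge graph}, a two-way infinite path whose edge multiplicities
alternate between $1$ and $k-1$. For $k\ge5$, this example lies outside
the scope of their theorem, and they asked the following.

\begin{question}[{\cite[Question~2.2]{gl19}}]
\label{q:main}
Does $\mu(\G)\ge\sqrt{k-1}$ hold for every infinite connected
vertex-transitive loopless multigraph $\G$ of valence $k\ge5$?
\end{question}

As far as we know, the question has remained open. The proof
in~\cite{gl15} charges each edge that leads a path into a trap to an edge
that was available earlier. In a multigraph there may be too few earlier
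edges. For example, in the ladder with rungs of multiplicity $k-2$, two
single edges suffice to turn $k-2$ parallel edges into a dead end.

Our bound can be stated using a notion of Poto\v{c}nik and Vidali~\cite{pv19}.
They list the numbers of girth cycles through the edges at a vertex, and
call this list the {\em signature}. They show that much of what follows
from vertex-transitivity already follows from the signature being the
same at all vertices. They also show that an uneven signature can force
the graph to split into finite pieces, which can be contracted
(see~\cite[Section~3.2]{pv19}).

A multigraph with parallel edges has girth $2$, and an edge of
multiplicity $m$ lies on $m-1$ girth cycles. The signature thus carries
the same information as the list
\[
 (m_1,m_2,\ldots,m_d),\qquad m_1\le m_2\le\ldots\le m_d,
\]
of the multiplicities with which a vertex is joined to its $d$
neighbours. We call this list the {\em multiplicity signature}. Our main
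result is a sharp bound in terms of it.

\begin{theorem}
\label{the:main}
Let $\G$ be an infinite connected vertex-transitive loopless multigraph
of valence $k$ and multiplicity signature $(m_1,\ldots,m_d)$. Then
\[
 \mu(\G)\ge\sqrt{m_1(k-m_1)}.
\]
\end{theorem}

Since $\G$ is infinite and connected, we have $d\ge2$, and so
$1\le m_1\le k/2$. For every such $m_1$, equality holds for the two-way
infinite path with multiplicities alternating between $m_1$ and $k-m_1$.
In particular, the answer to Question~\ref{q:main} is affirmative.

\begin{corollary}
\label{cor:main}
For every $k\ge2$, the smallest connective constant of an infinite
connected vertex-transitive loopless multigraph of valence $k$ is
$\sqrt{k-1}$.
\end{corollary}

The first step of the proof, given in Section~\ref{sec:cuts}, does not
use symmetry.

\begin{theorem}
\label{the:cuts}
Let $\G$ be an infinite connected multigraph in which every non-empty
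finite set of vertices is left by at least $\kappa$ edges. Then
$\sigma_n(v)\ge(\kappa/2)^n$ for every vertex $v$ and every $n\ge1$.
\end{theorem}

The two-way infinite path with all multiplicities equal shows that the
base $\kappa/2$ cannot be increased. Theorem~\ref{the:cuts} settles all
multigraphs without small edge cuts. In Section~\ref{sec:blocks} we use
the signature to show that a small cut cannot separate the ends of an
edge of largest multiplicity. We then count paths that run through the
finite blocks determined by the small cuts. This leaves the multigraphs
in which one perfect matching carries most of the edges, which are
treated in Section~\ref{sec:heavy}. The proof of Theorem~\ref{the:main}
is completed in Section~\ref{sec:proof}.

All graphs below are locally finite. We view a multigraph as a
{\em weighted graph}, that is, a simple graph with a positive weight
$m(uv)$ on each edge $uv$, and we put $m(uv)=0$ for non-adjacent $u$ and
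$v$. The weight $m(P)$ of a path $P$ is the product of the weights of its
edges, and $|P|$ is its length. Thus $\sigma_n(v)$ is the total weight of
the paths of length $n$ from $v$, and the valence is the total weight of
the edges at a vertex. An edge {\em leaves} a vertex-set $S$ if exactly
one of its ends lies in $S$, and $\partial(S)$ is the total weight of
such edges. Automorphisms are required to preserve weights. We prove
Theorems~\ref{the:main} and~\ref{the:cuts} for arbitrary positive real
weights.

\section{A bound in terms of edge cuts}
\label{sec:cuts}

\subsection{The forest polytope}

The {\em forest polytope} of a finite graph with edge-set $E$ is the
convex hull in $\mathbb{R}^E$ of the incidence vectors of its forests. For
$\xi\in\mathbb{R}^E$ and $A\subseteq E$, we write
$\xi(A)=\sum_{e\in A}\xi_e$. We need two standard facts.

\begin{proposition}[Edmonds~\cite{e70}; Topkis~\cite{t84}]
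\label{prop:polytope}
Let $H$ be a finite graph with $n$ vertices and edge-set $E$. For
$A\subseteq E$, let $q(A)$ be the number of components of $(V(H),A)$.
\begin{enumerate}[(a)]
\item If $w\in\mathbb{R}^E$ is non-negative, then the maximum of $\xi(E)$
over all points $\xi\le w$ of the forest polytope equals
$\min_{A\subseteq E}\bigl(n-q(A)+w(E\setminus A)\bigr)$.
\item Every edge of the forest polytope is parallel to a coordinate
vector or to the difference of two coordinate vectors.
\end{enumerate}
\end{proposition}

The next lemma is an application of pipage rounding,
see~\cite{as04,cvz10}.

\begin{lemma}
\label{lem:tree}
Let $H$ be a finite graph with edge weights $w_e\ge0$, and let
$\delta\ge0$. Suppose that for every partition of $V(H)$ into $q\ge2$
parts, the edges between distinct parts have total weight at least
$q-1-\delta$. Let $\mathcal{P}$ be a family of paths such that every
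spanning tree of $H$ contains a member of $\mathcal{P}$. Then
\[
 \sum_{P\in\mathcal{P}}\ \prod_{e\in P}w_e\ \ge\ 1-\delta .
\]
\end{lemma}

\begin{proof}
Let $n=|V(H)|$, and put
\[
 Z(\xi)=\sum_{P\in\mathcal{P}}\prod_{e\in P}\xi_e,
 \qquad f(\xi)=Z(\xi)-\xi(E)+n-2 .
\]
The function $f$ is non-negative at every vertex of the forest polytope.
Indeed, a spanning tree has $Z\ge1$, and any other forest has at most
$n-2$ edges.

The polynomial $Z$ is multilinear and has non-negative coefficients.
Hence, on the non-negative orthant, $f$ is concave along each of the
directions in Proposition~\ref{prop:polytope}(b). Choose a minimiser of
$f$ on the polytope that lies in a face of least possible dimension. If
this dimension were positive, we could move the minimiser parallel to an
edge of the face, without increasing $f$, until it reached a smaller
face. The minimiser is therefore a vertex, and $f\ge0$ on the whole
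polytope.

By Proposition~\ref{prop:polytope}(a), the polytope contains a point
$\xi\le w$ with $\xi(E)\ge n-1-\delta$. Hence
$Z(w)\ge Z(\xi)\ge\xi(E)-n+2\ge1-\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:cuts}}

Let $H$ be obtained from $\G$ by identifying all the vertices at distance
more than $n$ from $v$ to a single vertex $\infty$. We delete loops and
add up the weights of edges that become parallel. In a partition of
$V(H)$ into $q$ parts, each of the $q-1$ parts $S$ that avoid $\infty$
has $\partial(S)\ge\kappa$. The edges between distinct parts thus have
total weight at least $(q-1)\kappa/2$.

Every spanning tree of $H$ contains a path from $v$ to $\infty$, whose
first $n$ edges form a path of $\G$. Lemma~\ref{lem:tree}, applied with
the weights $2m/\kappa$ and with $\delta=0$, gives
$\sigma_n(v)(2/\kappa)^n\ge1$. This proves Theorem~\ref{the:cuts}.

\section{Blocks of vertex-transitive multigraphs}
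\label{sec:blocks}

From now on, $\G$ is an infinite connected vertex-transitive weighted
graph of valence $k$ and multiplicity signature $(m_1,\ldots,m_d)$.
Multiplying all weights by a constant multiplies both sides of the
inequality in Theorem~\ref{the:main} by that constant. We therefore
assume that $m_1=1$. We put
\[
 \rho=\sqrt{k-1},\qquad x=1/\rho,
\]
and our aim is to show that $\mu(\G)\ge\rho$. For this it suffices to
show that $\sum_n\sigma_n(v)x^n$ diverges.

\subsection{Auxiliary results}

A non-empty finite set $B$ of vertices is {\em extreme} if
$\partial(S)>\partial(B)$ for every non-empty proper subset $S$ of $B$.
This notion is standard, see~\cite{ni08}. The use that we make of it in
the next two lemmas goes back to Mader~\cite{m71}.

\begin{lemma}
\label{lem:extreme}
Let $\Lambda$ be a vertex-transitive weighted graph, finite or infinite.
\begin{enumerate}[(a)]
\item Every non-empty finite set $S$ contains an extreme set $B$ with
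$\partial(B)\le\partial(S)$.
\item Any two extreme sets are disjoint or nested.
\item The images of an extreme set $B$ under the automorphisms of
$\Lambda$ partition $V(\Lambda)$. The total weight of the edges that
leave $B$ at a vertex $v\in B$ does not depend on $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a smallest subset of $S$ among the non-empty subsets that
minimise $\partial$. If two extreme sets $B$ and $C$ violated (b), then
$B\setminus C$ and $C\setminus B$ would be non-empty proper subsets of
$B$ and $C$, respectively. This contradicts the inequality
$\partial(B\setminus C)+\partial(C\setminus B)\le\partial(B)+\partial(C)$,
which holds for any two finite sets. By (b), two images of $B$ are equal
or disjoint. Hence the stabiliser of $B$ is transitive on $B$, and (c)
follows.
\end{proof}

Since the signature is the same at all vertices, we may examine the cuts
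of $\G$ one level of the signature at a time.

\begin{lemma}
\label{lem:signature}
If a finite set $S\subseteq V(\G)$ is left by an edge of weight $m_d$,
then $\partial(S)\ge k$.
\end{lemma}

\begin{proof}
For $0<h\le m_d$, let $\G_h$ be the spanning subgraph of $\G$ formed by
the edges of weight at least $h$, each now given weight $1$. This graph
is vertex-transitive, of valence $d_h=|\{i:m_i\ge h\}|$. Let $\Lambda$ be
its component that contains the given edge.

The set $S\cap V(\Lambda)$ is a non-empty proper subset of $V(\Lambda)$.
Choose an extreme set $B$ of $\Lambda$ inside it, as in
Lemma~\ref{lem:extreme}(a). Each vertex of $B$ has the same number $r$ of
neighbours in $V(\Lambda)\setminus B$, and $r\ge1$ since $\Lambda$ is
connected. Thus $d_h\le|B|-1+r\le|B|\,r$, and so at least $d_h$ edges of
$\G_h$ leave $S$. It follows that
$\partial(S)\ge\int_0^{m_d}d_h\,dh=k$.
\end{proof}

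Fix a vertex $o$ of $\G$. By Lemma~\ref{lem:extreme}, the extreme sets
that contain $o$ form a chain, and each of them satisfies
$|B|\le\partial(B)\le k$. The chain is therefore finite, say
\[
 \{o\}=B_0\subset B_1\subset\ldots\subset B_\tau .
\]
The images of $B_i$ will be called {\em $i$-blocks}. Put $a_i=|B_i|$ and
$c_i=\partial(B_i)$, and let $r_i=c_i/a_i$ be the weight that leaves an
$i$-block at each of its vertices. Let $\kappa$ be the minimum of
$\partial(S)$ over all non-empty finite sets $S$. Since every extreme set
is an image of some $B_j$, the following facts hold by
Lemmas~\ref{lem:extreme} and~\ref{lem:signature}:
\begin{enumerate}[(F1)]
\item $k=c_0>c_1>\ldots>c_\tau=\kappa$;
\item $r_i\ge1$ for all $i$, and $a_i\ge2a_{i-1}$ for $i\ge1$;
\item for $i\ge1$, every non-empty proper subset $S$ of an $i$-block has
$\partial(S)\ge c_{i-1}$;
\item for $i\ge1$, every edge of weight $m_d$ lies within an $i$-block.
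\end{enumerate}

\subsection{Alternating paths}
\label{ssec:alt}

We would like a path to use an internal edge of every block that it
visits. This is a problem in matching theory, and we will use the
Gallai--Edmonds theorem in the following form.

\begin{proposition}[see~{\cite[Theorem~3.2.1]{lp86}}]
\label{prop:ge}
Let $F$ be a matching of a finite graph that covers every vertex except
$z$. Let $D$ be the set of ends of the $F$-alternating paths of even
length that start at $z$, and let $S$ be the set of vertices outside $D$
with a neighbour in $D$. Then no edge of $F$ leaves the component of the
subgraph induced by $D$ that contains $z$. Every other component is left
by exactly one edge of $F$, and these edges match the other components
bijectively with the vertices of $S$.
\end{proposition}

Let $H$ be a weighted graph with a perfect matching. The edges of the
matching are called {\em heavy}, and all the other edges are
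{\em light}. The ends of a heavy edge form a {\em pair}, and the partner
of $v$ is denoted by $v'$. We write $\ell(S)$ for the total weight of the
light edges that leave $S$. We assume the following condition:
\begin{itemize}
\item[$(*)$] if a finite set $K$ is left by a heavy edge $vv'$ and by no
other heavy edge, then $\ell(K)\ge\max\{\ell(\{v\}),\ell(\{v'\})\}$.
\end{itemize}

A {\em search} is a triple $(X,U,\Pi)$ of disjoint vertex-sets such that
$X$ is finite, $U$ is a single vertex or a pair, and the set
$O=V(H)\setminus(X\cup U\cup\Pi)$ is a union of pairs. One may think of
$X$ as the past, $U$ as the current position, and $\Pi$ as a target.

An {\em exploration} is a path $u\,w_1w_1'\,w_2w_2'\ldots$ with $u\in U$
and all $w_i\in O$. It may be trivial, finite or infinite. An
{\em escape} is an infinite exploration, or a finite exploration followed
by a light edge into $\Pi$. An edge is {\em live} if it is the first edge
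of an escape. An edge from $U$ to $O$ that is not live is {\em dead}. The
{\em dead region} is the set of those vertices of $O$ that lie on an
exploration starting with a dead edge. It is a union of pairs, and it is
finite by K\H{o}nig's lemma.

\begin{lemma}
\label{lem:trap}
Let $W$ be the dead region of a search $(X,U,\Pi)$, and let $J$ be the
total weight of the live edges. Then there is a finite set $K_0$,
consisting of $U$ and some pairs from $O$, such that
\[
 \ell(X\cup U\cup W)\le\ell(X)+2J-\ell(K_0).
\]
\end{lemma}

\begin{proof}
Take the subgraph induced by $U\cup W$, delete the live edges, and shrink
$U$ to a vertex $z$. Apply Proposition~\ref{prop:ge} to this graph and
the heavy edges in $W$. The set $D$ consists of $z$ and the ends of the
finite explorations that start with a dead edge. It meets every pair in
$W$, and so $W\subseteq D\cup S$. Let $K_0,K_1,\ldots,K_{|S|}$ be the
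components given by the proposition, with $z\in K_0$, and expand $z$ back
to $U$. Let $K$ be their union, and let $R$ be the complement of
$X\cup U\cup W$.

No edge joins $K\setminus U$ to $R$, for it would extend an exploration
that starts with a dead edge, either to an escape or to a pair outside
$W$. Hence every light edge from $K$ to $R$ is live. So is every edge
between two distinct sets $K_i$. Let $J'$ be the total weight of the
latter edges, and write $\ell(A,A')$ for the weight of the light edges
between two sets $A$ and $A'$. Then $\ell(K,R)+J'\le J$ and
\[
 \sum_{i\ge0}\ell(K_i)=\ell(K,X)+\ell(K,S)+\ell(K,R)+2J'.
\]
On the other hand, $(*)$ gives
\[
 \sum_{i\ge1}\ell(K_i)\ge\sum_{s\in S}\ell(\{s\})\ge\ell(K,S)+\ell(S,R).
\]
Subtracting, we get
$\ell(S,R)-\ell(K,X)\le\ell(K,R)+2J'-\ell(K_0)$. Therefore
\begin{align*}
 \ell(X\cup U\cup W)&\le\ell(X)-\ell(K,X)+\ell(S,R)+\ell(K,R)\\
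 &\le\ell(X)+2\ell(K,R)+2J'-\ell(K_0),
\end{align*}
and the result follows.
\end{proof}

We now return to the blocks of $\G$. The auxiliary graph in the next
proof is of the kind commonly used to encode forbidden transitions by
matchings, see~\cite{s03}.

\begin{lemma}
\label{lem:ray}
For $1\le i\le\tau$, there are distinct $i$-blocks $C_1,C_2,\ldots$ and
vertices $u_j,w_j\in C_j$ such that, for all $j$, we have $u_j\ne w_j$
and $w_j$ is adjacent to $u_{j+1}$.
\end{lemma}

\begin{proof}
Write $a=a_i$ and $r=r_i$. We build a graph $H$ as follows. Its vertices
are the vertices $v$ of $\G$, a copy $v^*$ of each of them, and two
vertices $p_C,q_C$ for each $i$-block $C$. The heavy edges are $vv^*$ and
$p_Cq_C$. The light edges are the edges of $\G$ between distinct blocks,
with their weights, together with the edges $v^*p_C$ and $v^*q_C$ of
weight $r/2$ for $v\in C$. Then $H$ is infinite and connected, and
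\[
 \ell(\{v\})=\ell(\{v^*\})=r,\qquad
 \ell(\{p_C\})=\ell(\{q_C\})=ar/2 .
\]

Let us verify $(*)$. If the heavy edge that leaves $K$ is $p_Cq_C$, then
each $v\in C$ contributes $r/2$ to $\ell(K)$, as required. Suppose that
it is $vv^*$. Then $K$ does not separate $p_C$ from $q_C$ for any block
$C$. If $K$ separates $w^*$ from $p_C$ for some block $C$ and some
$w\in C$, then $\ell(K)\ge r$. Otherwise, $K\cap V(\G)$ is a union of
blocks with the vertex $v$ added or removed. The edges within blocks that
leave this set have total weight $k-r$, and by (F4) one of them has
weight $m_d$. Lemma~\ref{lem:signature} now gives $\ell(K)\ge r$.

Consider the search $(\{o^*\},\{o\},\emptyset)$. If it had no escape,
then Lemma~\ref{lem:trap} and $(*)$ would give
$\ell(\{o,o^*\}\cup W)\le r-r=0$. No edge at all would then leave the
finite set $\{o,o^*\}\cup W$, which is impossible. Hence there is an
infinite exploration. Whenever it enters a block $C$ at a vertex $u$, it
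continues through $u^*$, the edge $p_Cq_C$ and some $w^*$ to a vertex
$w\ne u$ of $C$, and then leaves $C$. It traverses each edge $p_Cq_C$ at
most once, and so it provides the required sequence.
\end{proof}

\subsection{Paths through blocks}

For distinct vertices $u,w$ of an $i$-block $B$, let $Z(u,w)$ be the sum
of $m(P)x^{|P|}$ over all paths $P$ from $u$ to $w$ within $B$.

\begin{lemma}
\label{lem:twopoint}
Let $i\ge1$ and suppose that $c_{i-1}\ge2\rho$. Put $r=r_i$ and
$L=r+(c_{i-1}-c_i)/2$. Then any two distinct vertices $u,w$ of an
$i$-block $B$ satisfy
\[
 Z(u,w)\ge x\,m(uw)+x^2L\,\bigl(k-r-m(uw)\bigr).
\]
Moreover, if $a_i\ge3$, then $k-r-m(uw)\ge L$.
\end{lemma}

\begin{proof}
Write $a=a_i$ and $c=c_{i-1}$, so that $2L=c-(a-2)r$. Consider a
partition of $B\setminus\{u\}$ into $q\ge2$ parts. Every part $S$ has
$\partial(S)\ge c$ by (F3). By (F4), one part is joined to $u$ by an edge
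of weight $m_d$, and this part has $\partial(S)\ge k$ by
Lemma~\ref{lem:signature}. Since
\[
 \partial(B\setminus\{u\})=(k-r)+(a-1)r=k+(a-2)r,
\]
the edges between distinct parts have total weight at least
\[
 \tfrac12\bigl((q-1)c-(a-2)r\bigr).
\]
Taking $q=2$, with $\{w\}$ as one of the parts, we get the last
assertion.

Let $v\in B\setminus\{u,w\}$. We apply Lemma~\ref{lem:tree} to the paths
from $v$ to $w$ in $B\setminus\{u\}$, with the weights $2m/c$ and with
$\delta=(a-2)r/c$. It gives $\sum_P m(P)(2/c)^{|P|}\ge2L/c$. These paths
have positive length and $x\ge2/c$, so $\sum_P m(P)x^{|P|}\ge xL$. The
bound on $Z(u,w)$ follows by summing over the first edge $uv$ of a path
from $u$ to $w$.
\end{proof}

\begin{theorem}
\label{thm:single}
If $c_i<2\rho\le c_{i-1}$ and $r_i<2$ for some $i\ge1$, then
$\mu(\G)\ge\rho$.
\end{theorem}

\begin{proof}
Write $r=r_i$ and $h=c_i/2$, so that $r\le h<\rho$. Both $\rho$ and the
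number $L$ of Lemma~\ref{lem:twopoint} are at least $\rho+r-h$. Hence
\[
 Z(u,w)\ge x(k-r)\min\{1,xL\}\ge x^2(k-r)(\rho+r-h)=:Z_0 .
\]
We have $h(\rho+r-h)-r\rho=(h-r)(\rho-h)\ge0$. Also $r(k-r)\ge k-1$,
since $1\le r\le k-1$. It follows that $xhZ_0\ge1$.

Next, $i=\tau$, as otherwise $c_{i+1}\ge a_{i+1}\ge2a_i>c_i$. Thus
$\kappa=2h$. Let us contract every $i$-block to a vertex. By
Theorem~\ref{the:cuts}, the paths of length $n$ from $B_i$ in the
contracted graph, viewed as sequences of edges of $\G$, have total weight
at least $h^n$.

Since $r<2$ and all weights are at least $1$, each vertex of $\G$ is
incident with only one edge that leaves its block. Hence such a sequence
enters and leaves each of its $n-1$ intermediate blocks at distinct
vertices. We join these two vertices within the block in all possible
ways. The resulting paths of $\G$ start in $B_i$ and contribute at least
$(xh)^nZ_0^{n-1}\ge xh$ to $\sum_P m(P)x^{|P|}$. Different values of $n$
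give different paths, and so this sum diverges.
\end{proof}

\begin{theorem}
\label{thm:gap}
If $a_i\ge3$, $c_{i-1}\ge2\rho$ and $c_{i-1}-c_i\ge2\rho-2$ for some
$i\ge1$, then $\mu(\G)\ge\rho$.
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{lem:twopoint}, we have $L\ge\rho+r-1$.
Therefore
\begin{align*}
 Z(u,w)&\ge x(k-r)+x\bigl(k-r-m(uw)\bigr)(xL-1)\\
 &\ge x(k-r)+xL\cdot x(r-1)\ge x(k-1)=\rho .
\end{align*}
Take the sequence from Lemma~\ref{lem:ray}. The paths from $u_1$ to
$u_{n+1}$ that run from $u_j$ to $w_j$ within $C_j$ for each $j\le n$
contribute at least $(x\rho)^n=1$ to $\sum_P m(P)x^{|P|}$. This holds for
every $n$, and so the sum diverges.
\end{proof}

\section{Multigraphs with a heavy perfect matching}
\label{sec:heavy}

In this section we assume that $a_1=2$, and we put
\[
 r=r_1,\qquad M=k-r,\qquad \beta=x^2M,\qquad
 \omega=\exp\Bigl(\frac{r-1}{M}\Bigr).
\]
The $1$-blocks form a perfect matching whose edges have weight $M=m_d$.
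We take these edges as heavy in the sense of Section~\ref{ssec:alt}. Every
vertex $v$ has $\ell(\{v\})=r$, and $(*)$ holds by
Lemma~\ref{lem:signature}.

A single alternating path shows only that $\mu(\G)^2\ge M$, whereas we
need $\mu(\G)^2\ge M+r-1$. The missing term will come from detours that
skip a heavy edge. Our bookkeeping is a weighted version of the charging
argument of Grimmett and Li~\cite{gl15}, with Lemma~\ref{lem:trap} in
place of their condition on trapped edges.

\begin{theorem}
\label{thm:heavy}
Suppose that $a_1=2$ and that
\begin{equation}
\label{eq:hyp}
 \omega\le\beta\rho\qquad\text{and}\qquad
 \omega\le\beta^2\rho\,\exp\Bigl(\frac{\kappa-2}{2M}\Bigr).
\end{equation}
Then $\mu(\G)\ge\rho$.
\end{theorem}

\subsection{States and their values}

Put
\[
 \theta=\exp\Bigl(\frac1{2M}\Bigr),\qquad y=x\theta^{\kappa-2},\qquad
 \zeta=x\theta^{r-2},
\]
so that $\omega=\theta^{2r-2}$. Note that $\beta\le1$ and
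$2\le\kappa\le2r$. By \eqref{eq:hyp}, we have
\begin{equation}
\label{eq:par}
 x\omega\le\beta\le1,\qquad x\le y\le1,\qquad \zeta\le1,\qquad
 \frac{x}{\omega}\ge\frac1M,\qquad \frac{\beta y}{\omega}\ge\frac1M .
\end{equation}
We will also use the fact that, for every real $s$,
\begin{equation}
\label{eq:exp}
 \theta^{2s}\ge1+s/M .
\end{equation}

A {\em state} $(X,P)$ consists of a finite vertex-set $X$ and a one-way
infinite path $P$ in $\G-X$ with the following properties:
\begin{enumerate}[(S1)]
\item the first vertex of $P$ is joined to $X$ by a light edge;
\item every vertex outside $X$ whose partner is in $X$ lies on $P$;
\item if both vertices of a pair lie on $P$, then they are consecutive;
\item all but finitely many vertices of $P$ have their partner on $P$.
\end{enumerate}
A vertex of $P$ is {\em paired} if its partner lies on $P$, {\em lone} if
its partner lies in $X$, and {\em defective} otherwise. If $P$ has
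$\lambda$ lone and $\nu$ defective vertices, then the {\em value} of the
state is
\[
 \Phi(X,P)=\theta^{-\ell(X)}\zeta^{\lambda}y^{\nu}.
\]
It is positive and at most $1$. States exist: apply Lemma~\ref{lem:ray}
with $i=1$, and take $X=C_1$ and $P=u_2w_2u_3w_3\ldots$.

Let $(X,P)$ be a state and let $v$ be the first vertex of $P$. Put
$U=\{v\}$ if $v$ is lone, and $U=\{v,v'\}$ otherwise. Let
$P^+$ be the path $P-U$. The edge of $P$ that joins $U$ to $P^+$ is
light, and we call it the {\em principal edge}. Let $\Pi$ consist of the
vertices of $P^+$ and the partners of its defective vertices. Then
$(X,U,\Pi)$ is a search, and the principal edge is live. Moreover, by
(S1),
\begin{equation}
\label{eq:crude}
 \ell(X\cup\{v\})\le\ell(X)+r-2,\qquad
 \ell(X\cup\{v,v'\})\le\ell(X)+2r-2 .
\end{equation}
If $X^*$ is the union of $X\cup U$ with finitely many pairs from the set
$O$ of this search, then $(X^*,P^+)$ is again a state.

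\begin{lemma}
\label{lem:reroute}
Let $X^*$ be as above, and let $Q$ be an escape of $(X,U,\Pi)$ that meets
$X^*$ only in its first vertex. Then there is a state $(X',P')$ such that
$X'\supseteq X^*$, the path $P'$ starts at the second vertex of $Q$, and
\[
 \Phi(X',P')\ge y\,\Phi(X^*,P^+).
\]
\end{lemma}

\begin{proof}
The path $P'$ follows $Q$ from its second vertex. If $Q$ ends at a vertex
$u$ of $P^+$, then $P'$ continues along $P^+$ from $u$. If $Q$ ends at
the partner of a defective vertex of $P^+$, then $P'$ steps to that
defective vertex and continues along $P^+$. Let $X'$ be obtained from
$X^*$ by adding the lone vertices of $P^+$ that do not lie on $P'$. Then
$(X',P')$ is a state.

Each added vertex increases $\ell$ by at most $r$ and decreases $\lambda$
by $1$. It therefore multiplies the value by at least
$\theta^{-r}/\zeta=1/(x\omega)\ge1$. The only vertex that can become
defective is the end of $Q$. Since $y\le1$, the result follows.
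\end{proof}

\subsection{Proof of Theorem~\ref{thm:heavy}}

For $v\notin X$, let $f_N(X,v)$ be the sum of $m(Q)x^{|Q|}$ over the
paths $Q$ in $\G-X$ that start at $v$, contain exactly $N$ light edges,
and do not end with a heavy edge. Thus $f_0=1$, and $f_N(X,v)$ does not
increase when $X$ is enlarged. We will show by induction on $N$ that
\begin{equation}
\label{eq:claim}
 f_N(X,v)\ge\Phi(X,P)
\end{equation}
for every state $(X,P)$ with first vertex $v$. Summing over $N$ then
shows that $\sum_n\sigma_n(v)x^n$ diverges, which proves the theorem.

The case $N=0$ holds since $\Phi\le1$. For $N\ge1$, put $\pi(v)=x$ and
$\pi(v')=\beta$. Considering the first light edge of a path, we get
\[
 f_N(X,v)\ge\sum_{uw}m(uw)\,\pi(u)\,f_{N-1}(X\cup\{v,u\},w),
\]
where $uw$ runs over the light edges with $u\in U$ and $w\notin X\cup U$.
We say that such an edge {\em yields} $\alpha$ if there is a state
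$(X',P')$ with first vertex $w$ such that $X'\supseteq X\cup\{v,u\}$ and
\[
 \pi(u)\,\Phi(X',P')\ge\alpha\,\Phi(X,P).
\]
By the induction hypothesis, it suffices to show that the sum of the
yields, each multiplied by the weight of its edge, is at least $1$.

The principal edge has weight at least $1$. We will find one yield for
the principal edge, and another that is valid for a class of live edges
which includes it. We use the first for one unit of its weight and the
second for the rest. There are three cases.

\medskip
{\em Case 1: $v$ is lone.}
Let $1+j$ be the weight of the live edges of $(X,U,\Pi)$, and let $W$ be
the dead region. The set $K_0$ of Lemma~\ref{lem:trap} is left by exactly
one heavy edge, so $\ell(K_0)\ge r$. Hence
$\ell(X\cup U\cup W)\le\ell(X)+2+2j-r$. Using the state
$(X\cup U\cup W,P^+)$, we see that the principal edge yields
\[
 x\,\zeta^{-1}\theta^{r-2-2j}=\theta^{-2j}.
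\]
By \eqref{eq:crude} and Lemma~\ref{lem:reroute} with $X^*=X\cup U$, every
live edge yields
\[
 x\,\zeta^{-1}\theta^{2-r}y=y\theta^2/\omega\ge x/\omega\ge1/M .
\]
The total is at least $\theta^{-2j}+j/M$, which is at least $1$ by
\eqref{eq:exp}.

\medskip
{\em Case 2: $v$ is defective.}
Define $j$ and $W$ as in Case~1. Now $K_0$ is a union of pairs, so
$\ell(K_0)=\partial(K_0)\ge\kappa$. The principal edge yields
\[
 x\,y^{-1}\theta^{\kappa-2-2j}=\theta^{-2j}.
\]
We have $\pi(v')=\beta\ge x$. Hence, by \eqref{eq:crude} and
Lemma~\ref{lem:reroute} with $X^*=X\cup U$, every live edge yields
$x\,y^{-1}\omega^{-1}y\ge1/M$. The total is again at least $1$.

\medskip
{\em Case 3: $v$ is paired.}
Here $P$ begins with the edge $vv'$, and the principal edge starts at
$v'$. We use three searches, each from a single vertex, so that
$\ell(K_0)\ge r$ in each application of Lemma~\ref{lem:trap}.

The first search is $(X,\{v\},\Pi\cup\{v'\})$. Let $j_1$ be the weight of
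its live edges, let $W_1$ be its dead region, and put
$X_1=X\cup\{v\}\cup W_1$. Then
\[
 \ell(X_1)\le\ell(X)+2j_1-r .
\]
The second search is $(X\cup\{v\},\{v'\},\Pi)$. Let $1+j_2$ be the weight
of its live edges, let $W_2$ be its dead region, and put
$X_2=X\cup U\cup W_2$. By \eqref{eq:crude},
\[
 \ell(X_2)\le\ell(X\cup\{v\})+2+2j_2-r\le\ell(X)+2j_2 .
\]
The third search is $(X_1,\{v'\},\Pi)$. Each of its live edges is also
live in the second search. Hence the union $X_3$ of $X_1\cup\{v'\}$ with
its dead region satisfies
\[
 \ell(X_3)\le\ell(X)+2(j_1+j_2+1-r).
\]

Using the state $(X_3,P^+)$, then \eqref{eq:exp} and the identity
$x^2(M+r-1)=1$, we see that the principal edge yields
\begin{equation}
\label{eq:y1}
 \beta\,\theta^{2(r-1-j_1)}\theta^{-2j_2}\ge(1-x^2j_1)\,\theta^{-2j_2}.
\end{equation}
By \eqref{eq:crude} and Lemma~\ref{lem:reroute} with $X^*=X\cup U$, every
live edge of the second search yields
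\begin{equation}
\label{eq:y2}
 \beta y/\omega\ge1/M .
\end{equation}
We claim that every live edge $vw$ of the first search yields
\begin{equation}
\label{eq:y3}
 x^2\theta^{-2j_2}.
\end{equation}

Suppose first that $vw$ begins an escape $Q$ of the first search that
ends at $v'$. Let $P'$ follow $Q$ from $w$ to $v'$ and then continue
along $P$. Then $(X\cup\{v\},P')$ is a state. Its defective vertices are
those of $P$, and it has one additional lone vertex, namely $v'$. By
\eqref{eq:crude}, the edge $vw$ yields $x\,\theta^{2-r}\zeta=x^2$, which
is enough.

Suppose now that there is no such escape, and let $Q$ be any escape of
the first search that begins with $vw$. We show that $Q$ avoids $W_2$. If
it does not, then some exploration $R$ of the second search starts with a
dead edge and meets $Q$. Let $u$ be the first vertex of $R$ on $Q$. The
vertices of $Q$ in $O$ form a union of pairs, so $R$ arrives at $u$ by a
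light edge. There are two possibilities.
\begin{itemize}
\item If $Q$ leaves $u$ by the heavy edge, then $R$ up to $u$, followed
by the rest of $Q$, is an escape of the second search that starts with a
dead edge.
\item If $Q$ arrives at $u$ by the heavy edge, then $Q$ up to $u$,
followed by $R$ backwards, is an escape of the first search that ends at
$v'$.
\end{itemize}
Both are impossible. We may therefore apply Lemma~\ref{lem:reroute} with
$X^*=X_2$, and $vw$ yields $x\,\theta^{-2j_2}y\ge x^2\theta^{-2j_2}$.
This proves the claim.

By \eqref{eq:y1}, \eqref{eq:y2} and \eqref{eq:y3}, the total is at least
\[
 (1-x^2j_1)\,\theta^{-2j_2}+\frac{j_2}{M}+j_1x^2\theta^{-2j_2}
 =\theta^{-2j_2}+\frac{j_2}{M}\ge1 .
\]
This establishes \eqref{eq:claim} and completes the proof of
Theorem~\ref{thm:heavy}.

\section{Proof of Theorem~\ref{the:main}}
\label{sec:proof}

If $\kappa\ge2\rho$, then Theorem~\ref{the:cuts} gives
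$\mu(\G)\ge\rho$. Otherwise, let $t$ be the least index with
$c_t<2\rho$. Since $c_0=\rho^2+1\ge2\rho$, we have $t\ge1$. By
Theorem~\ref{thm:single}, we may assume that $r_t\ge2$. It then follows
from (F2) that
\begin{equation}
\label{eq:size}
 2^{t-1}a_1\le a_t<\rho .
\end{equation}
By Theorem~\ref{thm:gap}, we may also assume that
\begin{equation}
\label{eq:nogap}
 c_{i-1}-c_i<2(\rho-1)
 \qquad\text{whenever $1\le i\le t$ and $a_i\ge3$.}
\end{equation}

Suppose first that $a_1\ge3$. Summing \eqref{eq:nogap} over
$1\le i\le t$, we get
\[
 (\rho-1)^2=k-2\rho<c_0-c_t<2t(\rho-1).
\]
Hence $\rho<2t+1\le3\cdot2^{t-1}$, which contradicts \eqref{eq:size}.

We thus have $a_1=2$ and $\rho>2^t$. In the notation of
Section~\ref{sec:heavy}, it remains to verify \eqref{eq:hyp}. Summing
\eqref{eq:nogap} over $2\le i\le t$ gives
$2r=c_1<2\rho+2(t-1)(\rho-1)$, that is, $r-1<t(\rho-1)$. The function
$(\rho-1)/\rho^2$ is decreasing for $\rho\ge2$, and so
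\[
 1-\beta=\frac{r-1}{\rho^2}<\frac{t(2^t-1)}{4^t}.
\]
The right-hand side equals $1/4$ for $t=1$, and it is at most $3/8$ for
all $t$.

We also have $\kappa\ge2^{t+1}$. Indeed, $\kappa=a_tr_t$ if $\tau=t$, and
$\kappa\ge a_\tau\ge2a_t$ if $\tau>t$. Finally, since $M=\beta\rho^2$,
\[
 \omega=\exp\Bigl(\frac{1-\beta}{\beta}\Bigr)
 \qquad\text{and}\qquad
 \beta^2\rho\,\exp\Bigl(\frac{\kappa-2}{2M}\Bigr)
 \ge\beta^2\rho+\frac{(\kappa-2)\beta}{2\rho}.
\]

If $t=1$, then $\rho>2$, $\beta>3/4$ and $\kappa\ge4$. Thus
$\omega<\exp(1/3)<3/2$, whereas
\[
 \beta\rho>\frac32\qquad\text{and}\qquad
 \beta^2\rho+\frac{\beta}{\rho}
 >\frac{9\rho}{16}+\frac{3}{4\rho}>\frac32 .
\]
If $t\ge2$, then $\rho>4$, $\beta>5/8$ and $\kappa\ge8$. Thus
$\omega<\exp(3/5)<2$, whereas
\[
 \beta\rho>\frac52\qquad\text{and}\qquad
 \beta^2\rho+\frac{3\beta}{\rho}
 >\frac{25\rho}{64}+\frac{15}{8\rho}>\frac{65}{32}.
\]
In both cases \eqref{eq:hyp} holds, and Theorem~\ref{thm:heavy} gives
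$\mu(\G)\ge\rho$. This completes the proof of Theorem~\ref{the:main}, and
hence of Corollary~\ref{cor:main}.

\begin{note}
A simple vertex-transitive graph has $\kappa=k$ by
Lemma~\ref{lem:signature}. For such graphs, Theorem~\ref{the:cuts} alone
gives $\mu\ge k/2$, which exceeds $\sqrt{k-1}$ for all $k\ge3$. The
remainder of the argument is needed only in the presence of parallel
edges.
\end{note}

\section{Concluding remarks}

Theorem~\ref{the:main} determines the least connective constant for each
valence and each value of the first entry of the multiplicity signature.
Since the proof allows real weights, it also applies to weighted
self-avoiding walks on groups in the sense of~\cite{gl20w}, for symmetric
weights of finite support.

We have not determined all the cases of equality. The estimate in Case~3
of Section~\ref{sec:heavy} leaves no room when all the detours from $v$
return to $v'$, so an additional argument would be needed. We expect that
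equality holds only when $d=2$. It would also be interesting to find the
least connective constant for a prescribed signature
$(m_1,\ldots,m_d)$ with $d\ge3$.

\begin{thebibliography}{99}

\bibitem{as04}
A.~A. Ageev and M.~I. Sviridenko.
\newblock Pipage rounding: a new method of constructing algorithms with
proven performance guarantee.
\newblock {\em J. Comb. Optim.}, 8:307--328, 2004.

\bibitem{cvz10}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
\newblock Dependent randomized rounding via exchange properties of
combinatorial structures.
\newblock In {\em Proc. 51st IEEE Symposium on Foundations of Computer
Science}, pages 575--584, 2010.

\bibitem{e70}
J.~Edmonds.
\newblock Submodular functions, matroids, and certain polyhedra.
\newblock In {\em Combinatorial Structures and their Applications}, pages
69--87. Gordon and Breach, New York, 1970.

\bibitem{g26}
G.~R. Grimmett.
\newblock Connective constants of Grigorchuk graphs.
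\newblock arXiv:2608.19349, 2026.

\bibitem{gl15}
G.~R. Grimmett and Z.~Li.
\newblock Bounds on connective constants of regular graphs.
\newblock {\em Combinatorica}, 35:279--294, 2015.

\bibitem{gl17}
G.~R. Grimmett and Z.~Li.
\newblock Self-avoiding walks and amenability.
\newblock {\em Electron. J. Combin.}, 24(4):P4.38, 2017.

\bibitem{gl19}
G.~R. Grimmett and Z.~Li.
\newblock Self-avoiding walks and connective constants.
\newblock In {\em Sojourns in Probability Theory and Statistical Physics
III}, pages 215--241. Springer, 2019. arXiv:1704.05884.

\bibitem{gl20}
G.~R. Grimmett and Z.~Li.
\newblock Cubic graphs and the golden mean.
\newblock {\em Discrete Math.}, 343:111638, 2020.

\bibitem{gl20w}
G.~R. Grimmett and Z.~Li.
\newblock Weighted self-avoiding walks.
\newblock {\em J. Algebraic Combin.}, 52:77--102, 2020.

\bibitem{h57}
J.~M. Hammersley.
\newblock Percolation processes II. The connective constant.
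\newblock {\em Proc. Cambridge Philos. Soc.}, 53:642--645, 1957.

\bibitem{lp86}
L.~Lov\'asz and M.~D. Plummer.
\newblock {\em Matching Theory}.
\newblock North-Holland, Amsterdam, 1986.

\bibitem{m71}
W.~Mader.
\newblock Minimale $n$-fach kantenzusammenh\"angende Graphen.
\newblock {\em Math. Ann.}, 191:21--28, 1971.

\bibitem{ni08}
H.~Nagamochi and T.~Ibaraki.
\newblock {\em Algorithmic Aspects of Graph Connectivity}.
\newblock Cambridge University Press, Cambridge, 2008.

\bibitem{pv19}
P.~Poto\v{c}nik and J.~Vidali.
\newblock Girth-regular graphs.
\newblock {\em Ars Math. Contemp.}, 17:349--368, 2019.

\bibitem{s03}
S.~Szeider.
\newblock Finding paths in graphs avoiding forbidden transitions.
\newblock {\em Discrete Appl. Math.}, 126:261--273, 2003.

\bibitem{t84}
D.~M. Topkis.
\newblock Adjacency on polymatroids.
\newblock {\em Math. Programming}, 30:229--237, 1984.

\end{thebibliography}

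\end{document}
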